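\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}} \def\NN{{\mathbb N}}
\def\CV{{\mathcal V}} \def\CR{{\mathcal R}} \def\fD{{\mathfrak D}}
\def\sB{{\mathsf B}} \def\sC{{\mathsf C}} \def\sE{{\mathsf E}} \def\sH{{\mathsf H}}
\def\sJ{{\mathsf J}} \def\sL{{\mathsf L}} \def\sN{{\mathsf N}}
\def\la{\langle} \def\ra{\rangle} \def\e{\mathrm{e}}

\begin{document}

\title[Spectral operators of any order]
{Wrapped product orthogonal polynomials with a spectral operator of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all iterated wrapped product weight functions, in any number $d$ of variables,
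whose orthogonal polynomials are eigenfunctions of a differential operator of any finite order,
with eigenvalues depending only on the degree. The one-variable factors are not assumed to be
classical. Up to affine transformations, the solutions are explicit weights indexed by decorated
rooted forests. For each of them we give an orthogonal basis and find all such operators. The least
order is a power of two that can be read off the forest, and its possible values are exactly
$2,4,\ldots,2^d$. This extends the list obtained by Y.~Xu for order two and $d=3$, and his four
families of order four. The complete list has 11 families for $d=2$ and 43 for $d=3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{spectral operator} for a weight function on $\RR^d$ is a nonscalar linear differential
operator that acts as a scalar on the orthogonal polynomials of each degree. For order two, such
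operators lead to the Hermite, Laguerre and Jacobi weights when $d=1$ \cite{B} and to five families
of weights when $d=2$ \cite{KrSh}. In one variable, order four was settled by H.~L.~Krall \cite{Kr},
and arbitrary order very recently by Castillo and Shapiro \cite{CS}. Much less is known about higher
orders in several variables. The fourth-order equations on the ball in \cite{MP}, for instance, have
eigenvalues that depend on a second index besides the degree.

Our starting point is the work of Xu \cite{X26} on wrapped products
$$
   W(x,y)=W_1\big(x/\rho(y)\big)\,W_2(y),
$$
where $\rho$ is linear or $\rho^2$ is quadratic. This construction goes back, in two variables, to
Agahanov and Koornwinder \cite{K75}, and it covers the ball, the simplex and the cones of \cite{X20}.
Taking $W_1$ and $W_2$ to be classical, Xu listed the wrapped products with a second-order spectral
operator, which gives eight families when $d=3$, and he found four families with an operator of
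order four. He left open what happens for $d>3$ when the factors are themselves wrapped products,
and he did not attempt a classification beyond order two.

This paper settles both questions for iterated wrapped products, that is, for weights obtained from
arbitrary weights of one variable by repeated wrapping. By Theorem \ref{thm:main}, such a weight has
a spectral operator if and only if it is one of the explicit \emph{forest weights} \eqref{eq:W}. Its
spectral operators are then the polynomials in a single operator, whose order is a power of two
determined by the forest. For example, the least order for
$$
  y_1^{\alpha_1}\cdots y_d^{\alpha_d}
  \exp\Big(-y_1-\frac{y_2}{y_1}-\cdots-\frac{y_d}{y_{d-1}}\Big),\qquad y\in\RR_+^d,
$$
is $2^d$, which is the largest possible. Already for $d=2$ there are two fourth-order operators
beyond those of \cite{X26}, and order eight appears for $d=3$.

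Our construction iterates a device of \cite[Section 6]{X26}, in which the degree of the inner
polynomial is replaced by the operator that has it as an eigenvalue. The main task is to prove that
nothing else occurs. We do so by induction on $d$, using \cite{CS} for weights of one variable. We do
not classify weights that are not iterated wrapped products; see Remark \ref{rem:scope}.

Section 2 collects what we need about the classical families. Forest weights are defined in
Section 3, where the main theorem is stated. Their orthogonal polynomials and spectral operators are
constructed in Section 4, and the list is shown to be complete in Section 5. An appendix describes the
cases $d=2$ and $d=3$.

\section{Orthogonal polynomials and spectral operators}

We first fix notation and then recall the classical families.

\subsection{Spectral operators}
A \emph{weight} is a nonnegative function $W$ on $\RR^d$ with positive integral and finite moments.
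Constant factors and null sets are ignored. Let $\CV_n(W)$ be its space of orthogonal polynomials of
degree $n$, and let $N=N_W$ be the linear map on polynomials that equals $n$ on $\CV_n(W)$.

All differential operators have finite order. Applying a differential operator on an open set to the
monomials, in order of degree, shows that it is determined by its action on polynomials. It also shows
that, if the operator maps polynomials to polynomials without raising the degree, then the coefficient
of $\partial^\mu$ is a polynomial of degree at most $|\mu|$. The eigenvalue $\lambda(n)$ of a spectral
operator is the coefficient of $x_1^n$ in the image of $x_1^n$, so it is a polynomial in $n$. Thus the
spectral operators are the $\lambda(N)$ with $\lambda$ a nonconstant element of the algebra
$$
   \CR(W)=\{\lambda\in\RR[n]:\ \lambda(N_W)\text{ is a differential operator}\}.
$$
This algebra is unchanged by affine changes of variables.

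\subsection{Classical orthogonal polynomials}
Put $\chi(e,a)=e(e+a-1)$. We use the following weights, with positive parameters, and operators; see
\cite[Chapter 5]{DX}. The eigenvalues are those in degree $\kappa$.
\begin{itemize}
\item Hermite weight $\e^{-z^2}$: $\ \sH=-\frac12\partial_z^2+z\partial_z$, with eigenvalue $\kappa$.
\item Laguerre weight $z^{a-1}\e^{-z}$ on $\RR_+$: $\ \sL_a=-z\partial_z^2-(a-z)\partial_z$, with
eigenvalue $\kappa$.
\item Weight $(1-\|b\|^2)^{a-1}$ on the unit ball of $\RR^k$:
$$\sB_a=\tfrac14\big(-\Delta+\la b,\nabla\ra^2+(2a+k-2)\la b,\nabla\ra\big),$$
with eigenvalue $\chi(\frac\kappa2,a+\frac k2)$.
\item Weight $\prod_{i=1}^l y_i^{a_i-1}$ on the simplex $y_i>0$, $y_1+\cdots+y_l=1$:
$$\sJ_a=-\sum_{i,j<l}y_i(\delta_{ij}-y_j)\partial_i\partial_j-\sum_{i<l}(a_i-|a|y_i)\partial_i,$$
with eigenvalue $\chi(\kappa,|a|)$, where $|a|=\sum a_i$. For $l=2$ this is the Jacobi weight.
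\end{itemize}

\begin{lem}\label{lem:shift}
Let $e\ge0$, a vector in the case of the simplex, and let $p$ be an orthogonal polynomial of degree
$\kappa$ for the parameter $a+2e$. Then
\begin{align*}
 \Big(\sL_a+\frac{\chi(e,a)}{z}\Big)u&=(e+\kappa)\,u, & u&=z^ep,\\
 \Big(\sB_a+\frac{\chi(e,a)}{1-\|b\|^2}\Big)u&=\chi\big(e+\tfrac\kappa2,a+\tfrac k2\big)\,u,
      & u&=(1-\|b\|^2)^ep,\\
 \Big(\sJ_a+\sum_i\frac{\chi(e_i,a_i)}{y_i}\Big)u&=\chi(|e|+\kappa,|a|)\,u, & u&=y^ep.
\end{align*}
\end{lem}

\begin{proof}
For $p=1$ this is a direct differentiation. Each classical operator has the form
$-w^{-1}\operatorname{div}(wA\nabla)$, where $w$ is its weight and the matrix $A$ does not depend on $a$.
Write $u=\psi p$. Conjugation by $\psi$ turns the operator on the left into the classical operator for
$\psi^2w$, which has parameter $a+2e$, plus the constant found for $p=1$. It remains to add the two
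eigenvalues.
\end{proof}

The next fact is known \cite{Mi}. We include the short proof.

\begin{lem}\label{lem:Jacobi}
If $w(z)=z^{a'-1}(1-z)^{a''-1}$ on $(0,1)$ and $\tau=a'+a''-1$, then $\CR(w)=\RR[n(n+\tau)]$.
\end{lem}

\begin{proof}
Here $\sJ=N(N+\tau)$, and every $\lambda(N)$ can be written as
$\lambda_0(\sJ)+(N+\frac\tau2)\lambda_1(\sJ)$. If $\lambda\in\CR(w)$, the second term is a differential
operator with square $(\sJ+\frac{\tau^2}4)\lambda_1(\sJ)^2$. Unless $\lambda_1=0$, the leading
coefficient of this square is a nonzero multiple of an odd power of $z(1-z)$, which is not the square
of a polynomial.
\end{proof}

Finally, we quote the positive-definite case of the Bochner--Krall problem.

\begin{thm}[Castillo and Shapiro \cite{CS}]\label{thm:CS}
Let a positive measure on $\RR$ have infinite support and finite moments, and let its orthogonal
polynomials be eigenfunctions of a nonscalar differential operator with polynomial coefficients. Then,
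up to an affine change of variable, the measure is a Hermite, Laguerre or Jacobi density, with possible
endpoint masses in the last two cases.
\end{thm}

In particular, a weight of one variable that has a spectral operator is classical.

\section{Iterated wrapped products and forest weights}

In this section we define the class of weights to be examined and the weights that make up the answer.

\subsection{Iterated wrapped products}
\begin{defn}
Let $W'$ be a weight on $\RR^{d-1}$ and $w$ a weight on $\RR$. Their \emph{wrapped product} is
$$
   (w\rtimes_\rho W')(v,t)=W'(v)\,\rho(v)^{-1}\,w\big(t/\rho(v)\big),
$$
where $\rho>0$ almost everywhere on $\{W'>0\}$, and either $\rho$ is a polynomial of degree at most
one, or $\rho^2$ is a polynomial of degree at most two and $w$ is even. The \emph{iterated wrapped
products} are the weights of one variable and, recursively, the affine images of $w\rtimes_\rho W'$
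with $W'$ an iterated wrapped product.
\end{defn}

The factor $\rho^{-1}$ makes $W'$ the marginal of the product. The classical weights of several
variables, and the wrapped products of any two of them, can be built one variable at a time. Hence all
the families on solid domains in \cite{X26} are iterated wrapped products.

\subsection{Forest weights}
\begin{defn}
A \emph{diagram} consists of the following data.
\begin{enumerate}
\item A finite rooted forest, with set of roots $R$. Each vertex $i$ carries a variable $y_i$, and
$\pi(i)$ is the parent of $i\notin R$.
\item A set of disjoint \emph{pairs} $P=\{i,j\}$ of distinct childless vertices. Each pair carries a
variable $u_P\in\RR^{k_P}$, $k_P\ge1$. The pairs and the unpaired vertices are called \emph{sites}.
To each site $\nu$ we attach the form $f_\nu$ given by
$$ f_i=y_i,\qquad f_P=y_iy_j-\|u_P\|^2. $$
\item A finite set of \emph{Hermite nodes} $g$, each carrying a variable $x_g$ and an admissible form
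$q_g$. A form is \emph{admissible} if it is some $f_P$, or is $y_iy_j$ with $i,j$ unpaired and possibly
equal.
\end{enumerate}
We work on the hyperplane $\sum_{i\in R}y_i=1$, of dimension $d\ge1$. The \emph{forest weight} of the
diagram is
\begin{equation}\label{eq:W}
  W=\prod_{\text{sites }\nu}f_\nu^{\alpha_\nu}\,
  \exp\bigg(-\sum_{i\notin R}\frac{y_i}{y_{\pi(i)}}-\sum_g\frac{x_g^2}{q_g}\bigg)
\end{equation}
on the domain $\Omega$ where all $y_i$ and all $f_P$ are positive.
\end{defn}

We write an admissible form as $q=\prod_\nu f_\nu^{2\omega_\nu(q)}$, so that
$\omega_\nu(q)\in\{0,\frac12,1\}$. Starting from the leaves, define
\begin{equation}\label{eq:a}
  a_\nu=\alpha_\nu+1+\sum_{\pi(j)=\nu}a_j+\sum_g\omega_\nu(q_g)\quad(\nu\text{ a site}),
  \qquad a_i=a_P+\frac{k_P}2\quad(i\in P).
\end{equation}
Sums over $\pi(j)=\nu$ are empty when $\nu$ is a pair. The exponents in \eqref{eq:W} are subject only
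to $a_\nu>0$ for all sites. If there is a single root, we call it $0$; then $y_0=1$ and $\alpha_0$ is
immaterial.

We group the variables into \emph{blocks}: the roots (if there are several), each other vertex, each
pair, and each Hermite node. The \emph{block coordinates} are
\begin{equation}\label{eq:z}
  y_R=(y_i)_{i\in R},\qquad z_i=\frac{y_i}{y_{\pi(i)}},\qquad
  b_P=\frac{u_P}{\sqrt{y_iy_j}},\qquad z_g=\frac{x_g}{\sqrt{q_g}}.
\end{equation}
They map $\Omega$ diffeomorphically onto a product of a simplex, half-lines, balls and lines.

\begin{prop}\label{prop:product}
In block coordinates, the measure with density \eqref{eq:W} is the product of the simplex, Laguerre,
ball and Hermite weights with the parameters \eqref{eq:a}. Every such product, with arbitrary positive
parameters, is an iterated wrapped product in the original variables.
\end{prop}

\begin{proof}
Including Jacobians, the four kinds of factors are
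$$
 \prod_{i\in R}y_i^{a_i-1},\quad y_i^{a_i-1}y_{\pi(i)}^{-a_i}\e^{-y_i/y_{\pi(i)}},\quad
 f_P^{a_P-1}(y_iy_j)^{1-a_P-k_P/2},\quad q_g^{-1/2}\e^{-x_g^2/q_g}.
$$
By \eqref{eq:a} their product is \eqref{eq:W}. For the second claim, introduce the variables one at a
time: the roots, with $\rho=1-y_1-\cdots-y_l$; the other vertices, parents first, with
$\rho=y_{\pi(i)}$; the coordinates of each $u_P$, with $\rho^2=y_iy_j-u_{P,1}^2-\cdots-u_{P,l}^2$; and
each $x_g$, with $\rho^2=q_g$.
\end{proof}

\subsection{The main theorem}
The \emph{level} of a vertex is its distance from its root. The level of a pair is the larger of the
levels of its two vertices. The level of a Hermite node $g$ is one more than the largest level of a
site that occurs in $q_g$. Blocks and variables inherit these levels. The \emph{height} $h$ of a
diagram is the largest level in it.

\begin{thm}\label{thm:main}
Let $d\ge1$.
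\begin{enumerate}
\item[(a)] An iterated wrapped product on $\RR^d$ has a spectral operator, of any order, if and only
if it is an affine image of a forest weight.
\item[(b)] The spectral operators of a forest weight are the nonconstant polynomials in the operator
$\fD$ given by \eqref{eq:D}. For one root, $\fD=N$ and its order is $2^h$. For several roots,
$\fD=N(N+\gamma)$ with $\gamma=\sum_{i\in R}a_i-1$, and its order is $2^{h+1}$.
\item[(c)] The least order of a spectral operator of such a weight is one of $2,4,\ldots,2^d$, and
each of these values occurs.
\end{enumerate}
\end{thm}

Order two therefore occurs in two situations. The first is one root and $h=1$, which gives the tensor
products of Hermite weights, Laguerre weights and the weights on infinite cones. The second is several
roots and $h=0$, which gives $\prod f_\nu^{\alpha_\nu}$ on a bounded domain; with at most one pair,
these are the simplex, the ball and the ball-simplex weights of \cite{X26}. The four families of
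\cite[Section 6]{X26} have either several roots and $h=1$, or one root and $h=2$. The theorem thus
confirms that four is their least order.

\section{Spectral operators for forest weights}

Throughout this section $W$ is a forest weight. We prove parts (b) and (c) of Theorem \ref{thm:main},
which contain the sufficiency in part (a).

\subsection{Orthogonal polynomials}
Choose $\kappa_\beta\in\NN_0$ for each block $\beta$. Starting from the leaves, put
\begin{equation}\label{eq:e}
  e_\nu=\sum_{\pi(j)=\nu}(e_j+\kappa_j)+\sum_g\omega_\nu(q_g)\kappa_g\quad(\nu\text{ a site}),
  \qquad e_i=e_P+\frac{\kappa_P}2\quad(i\in P).
\end{equation}
Let $p_\beta$ run through a fixed orthogonal basis of degree $\kappa_\beta$ for the classical weight
of the block $\beta$, with its parameter $a$ replaced by $a+2e$. For a Hermite node, $p_g$ is the
Hermite polynomial. For one root, set $\kappa_R=0$ and $p_R=1$. Define
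\begin{equation}\label{eq:Psi}
 \Psi=p_R(y_R)\prod_{i\in R}y_i^{e_i}\ \prod_{i\notin R}z_i^{e_i}p_i(z_i)\
   \prod_P(1-\|b_P\|^2)^{e_P}p_P(b_P)\ \prod_gp_g(z_g).
\end{equation}

\begin{prop}\label{prop:basis}
The functions $\Psi$ with $\sum_\beta\kappa_\beta=n$ form an orthogonal basis of $\CV_n(W)$. Moreover,
$n=\kappa_R+\sum_{i\in R}e_i$.
\end{prop}

\begin{proof}
Since $1-\|b_P\|^2=f_P/(y_iy_j)$, it follows from \eqref{eq:z} and \eqref{eq:e} that
$$
 \Psi=p_R(y_R)\prod_{i\notin R}y_{\pi(i)}^{\kappa_i}p_i(z_i)\
   \prod_{P=\{i,j\}}(y_iy_j)^{\kappa_P/2}p_P(b_P)\ \prod_gq_g^{\kappa_g/2}p_g(z_g).
$$
This identity does not use $\sum_{i\in R}y_i=1$, and comparing the degrees of homogeneity of $\Psi/p_R$
in the two expressions gives the formula for $n$. As $p_P$ and $p_g$ have the parity of their degrees,
$\Psi$ is a polynomial of degree at most $n$.

Order the blocks as follows: Hermite nodes, pairs, non-root vertices by decreasing level, roots. The
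numbers $e$ of a block depend only on earlier blocks. For two different $\Psi$, consider the first
block in which the chosen polynomials differ. Both have the same $e$ there, so the integral over that
block vanishes. By Proposition \ref{prop:product}, the $\Psi$ are mutually orthogonal. Finally, for
given $(\kappa_\beta)$ there are as many $\Psi$ as monomials of degree $\kappa_\beta$ in each block.
Hence those with $\sum\kappa_\beta\le n$ span the polynomials of degree at most $n$.
\end{proof}

\subsection{The spectral operator}
We work in block coordinates, and a superscript shows the variable on which a classical operator acts.
Starting from the leaves, define
\begin{equation}\label{eq:rec}
\begin{aligned}
 \sE_\nu&=\sum_{\pi(j)=\nu}\sN_j+\sum_g\omega_\nu(q_g)\,\sH^{(z_g)},\qquad
       \sC_\nu=\sE_\nu(\sE_\nu+a_\nu-1) &&(\nu\text{ a site}),\\
 \sC_i&=\sB_{a_P}^{(b_P)}+\frac{1}{1-\|b_P\|^2}\,\sC_P &&(i\in P),\\
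 \sN_i&=\sL_{a_i}^{(z_i)}+\frac1{z_i}\,\sC_i &&(i\notin R),
\end{aligned}
\end{equation}
and finally
\begin{equation}\label{eq:D}
  \fD=\sE_0\quad\text{(one root)},\qquad
  \fD=\sJ_a^{(y_R)}+\sum_{i\in R}\frac1{y_i}\,\sC_i\quad\text{(several roots)}.
\end{equation}
For a vertex $i$, the operator $\sC_i$ involves only coordinates $b_P$, $z_g$, and $z_j$ with $j$ a
proper descendant of $i$.

\begin{prop}\label{prop:eigen}
For one root, $\fD=N$ on polynomials and $\CR(W)=\RR[n]$. For several roots, $\fD=N(N+\gamma)$ on
polynomials and $\CR(W)=\RR[n(n+\gamma)]$.
\end{prop}

\begin{proof}
Lemma \ref{lem:shift} and induction from the leaves give
$$
  \sE_\nu\Psi=e_\nu\Psi,\qquad \sC_\nu\Psi=\chi(e_\nu,a_\nu)\Psi,\qquad
  \sN_i\Psi=(e_i+\kappa_i)\Psi.
$$
The middle identity holds for paired vertices as well, because $a_i=a_P+k_P/2$. Hence
$\fD\Psi=e_0\Psi=n\Psi$ for one root, and $\fD\Psi=\chi(n,\gamma+1)\Psi=n(n+\gamma)\Psi$ for several
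roots. In particular, $\fD$ has polynomial coefficients in the original variables.

Suppose there are several roots, and fix a root $i$. The Jacobi polynomial of degree $n$ in $y_i$ with
$a'=a_i$ and $a''=\gamma+1-a_i$ is an orthogonal polynomial on the simplex, so it lies in $\CV_n(W)$ by
Proposition \ref{prop:basis}. Restricting $\lambda(N)$ to $\RR[y_i]$ and applying Lemma
\ref{lem:Jacobi} gives $\CR(W)\subset\RR[n(n+\gamma)]$.
\end{proof}

\subsection{The order}
We form principal symbols by replacing $\partial$ with $\sqrt{-1}\,\zeta$. The symbol $\sigma_\beta$ of
the classical operator of a block $\beta$ is one of
$$
 \tfrac12\zeta^2,\qquad z\zeta^2,\qquad \tfrac14\big(\|\zeta\|^2-\la b,\zeta\ra^2\big),\qquad
 \sum_{i<l}y_i\zeta_i^2-\Big(\sum_{i<l}y_i\zeta_i\Big)^2.
$$
It is positive definite on $\Omega$. It is nondegenerate at every complex point where
$$\phi:=\prod_iy_i\prod_Pf_P$$
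does not vanish, the first product being over all vertices.

\begin{lem}\label{lem:symbol}
The order $r$ of $\fD$ is $2^h$ for one root and $2^{h+1}$ for several roots. Its principal symbol
$\sigma$ is a homogeneous polynomial of degree $r/2$ in the $\sigma_\beta$. If $\beta$ has level $h$,
the coefficient $c_\beta$ of $\sigma_\beta^{r/2}$ is a nonzero rational function of the original
variables that does not involve the variables of $\beta$.
\end{lem}

\begin{proof}
On principal symbols, \eqref{eq:rec} and \eqref{eq:D} act by addition, by multiplication with positive
functions, and by squaring in the step from $\sE_\nu$ to $\sC_\nu$. So no cancellation occurs. With
several roots, the operator of a block of level $\ell$ passes through at most $\ell$ squarings on any
route to $\fD$, and through exactly $\ell$ on some route. With one root there is one squaring fewer.
This gives the order and the form of $\sigma$, and shows that $c_\beta>0$ on $\Omega$.

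The coefficient $c_\beta$ is built from the multipliers met on the routes from $\beta$. For a non-root
vertex, they involve only the $y_j$ of its proper ancestors. For a pair they involve only variables
$y$, and for a Hermite node only variables $y$ and $u$. For the block of roots there are none.
\end{proof}

Proposition \ref{prop:eigen} and Lemma \ref{lem:symbol} prove Theorem \ref{thm:main}(b). Each level
$1,\ldots,h$ contains a variable, so $h\le d$ for one root and $h\le d-1$ for several. For
$1\le h\le d$, a path with $h$ edges starting at the root, together with $d-h$ Hermite nodes with
$q_g=y_0^2$, has order $2^h$. This proves part (c).

\section{Completeness of the list}

We prove the necessity in Theorem \ref{thm:main}(a) by induction on $d$. For $d=1$ it follows from
Theorem \ref{thm:CS}, since the Hermite, Laguerre and Jacobi weights correspond to a root with a
Hermite node, a root with a child, and two roots. Let $d\ge2$, assume the assertion for $d-1$, and let
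$$
   W=w\rtimes_\rho W',\qquad q=\rho^2,\qquad \lambda\in\CR(W)\ \text{nonconstant},
$$
where $W'$ is an iterated wrapped product. We determine in turn the two factors, the polynomial $q$,
and the relation between their parameters.

\subsection{The two factors}
Let $N_m$ be the operator $N$ of the weight $q^mW'$.

\begin{lem}\label{lem:T}
There is a differential operator $T_m$ in $v$, with coefficients polynomial in $(v,m)$, such that
$T_m=\lambda(N_m+m)$ for $m\in\NN_0$. At each point $v$ with $\rho(v)>0$, the coefficients of
$S_m=\rho^mT_m\rho^{-m}$ are polynomials in $m$ that belong to $\CR(w)$. Not all of these polynomials
are constant.
\end{lem}

\begin{proof}
Let $p_m$ be the monic orthogonal polynomials of $w$ and put $H_m=\rho^mp_m(t/\rho)$. This is a
polynomial of degree $m$, monic in $t$. By \cite[Proposition 3.2]{X26},
$$\CV_n(W)=\bigoplus_{m=0}^n\CV_{n-m}(q^mW')\,H_m.$$
Thus $T_m:=\lambda(N_m+m)$ satisfies
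\begin{equation}\label{eq:sep}
   \lambda(N)(GH_m)=(T_mG)H_m,\qquad G\in\RR[v].
\end{equation}
Since $Gt^m-GH_m\in\sum_{j<m}\RR[v]H_j$, the polynomial $T_mG$ is the coefficient of $t^m$ in
$\lambda(N)(Gt^m)$. If $\lambda(N)=\sum A_{ij}(v,\partial_v)\,t^i\partial_t^j$, it follows that
$T_m=\sum_jm(m-1)\cdots(m-j+1)A_{jj}$. Consequently $S_m=\sum_\mu s_\mu(v,m)\partial_v^\mu$ is also
polynomial in $m$.

In the coordinates $(v,z)$ with $z=t/\rho$, write
$\lambda(N)=\sum_\mu B_\mu(v,z,\partial_z)\partial_v^\mu$. By \eqref{eq:sep}, this operator maps
$Up_m(z)$ to $(S_mU)p_m(z)$ for $U=\rho^mG$. Any finite jet of $U$ at a point can be prescribed, so
$B_\mu p_m=s_\mu(v,m)p_m$. Hence $s_\mu(v,\cdot)\in\CR(w)$.

If all $s_\mu$ were constant in $m$, then $T_0q^j=S_{2j}\rho^{2j}=\lambda(2j)q^j$. Integrating against
$W'$ would give $\lambda(0)=\lambda(2j)$ for all $j$, which is impossible.
\end{proof}

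By the lemma, $w$ has a spectral operator, so it is classical. Also $T_0$ is a spectral operator for
$W'$, so by induction we may assume that $W'$ is a forest weight. From now on, the notation of
Sections 3 and 4 refers to $W'$. By Proposition \ref{prop:eigen}, $T_0=F(\fD)$ for a polynomial $F$ of
degree $s\ge1$.

\subsection{The wrapping function}
\begin{lem}\label{lem:factor}
Every irreducible real factor of $q$ divides $\phi$.
\end{lem}

\begin{proof}
Let $A^\dagger$ be the formal adjoint of $A$ with respect to $W'$, so that
$\partial_j^\dagger=-\partial_j-\partial_j\log W'$ and $\partial_j\log W'\in\RR[v,1/\phi]$. Let $A$ have
polynomial coefficients and order $l$. For large $K$, the function $\phi^KW'$, extended by zero outside
$\Omega$, is of class $C^l$, and its derivatives up to order $l$ are polynomial multiples of $W'$.
Hence $A^\dagger\phi^K$ has polynomial coefficients, and integration by parts gives
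$$\la\phi^KAG_1,G_2\ra_{W'}=\la G_1,A^\dagger\phi^KG_2\ra_{W'}$$
for all polynomials $G_1,G_2$. If $A$ is symmetric on polynomials, it follows that
$A^\dagger\phi^K=A\phi^K$, that is, $A^\dagger=A$. This applies to $A=q^mT_m$ and gives
$$
   q^mT_mq^{-m}=T_m^\dagger,\qquad m\in\NN_0.
$$
Both sides are polynomial in $m$. Differentiating at $m=0$, we see that the commutator $[\log q,T_0]$
has coefficients in $\RR[v,1/\phi]$.

Suppose that $f$ is an irreducible factor of $q$ that does not divide $\phi$. Then $[\log f,F(\fD)]$
has no pole along $f=0$. Let $\ell$ be the largest level of a variable that occurs in $f$. Delete the
vertices and Hermite nodes of level greater than $\ell$, dissolve the pairs of level greater than
$\ell$, and keep the remaining parameters $a$. This gives a forest weight in the variables of level at
most $\ell$, whose basis \eqref{eq:Psi} is part of the basis for $W'$. So its operator is the
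restriction of $\fD$ to functions of these variables. The commutator restricts in the same way, and
we may therefore assume that $\ell=h$.

The terms of order $rs-1$ in the commutator now show that
\begin{equation}\label{eq:tangent}
  \la\nabla f,\nabla_\zeta\,\sigma^s\ra=0\quad\text{for all }\zeta,
  \text{ at every complex zero of }f.
\end{equation}
This expression is a Poisson bracket, so it does not depend on the coordinates. Choose a block $\beta$
of level $h$ whose variables occur in $f$, taking a pair if possible. Varying the block coordinate of
$\beta$, with the others fixed, moves only the variables of $\beta$ and, if $\beta$ consists of
vertices, the $u_P$ of pairs that contain them. In the latter case $f$ does not involve these $u_P$.
Hence, where $\phi\ne0$, the gradient $\nabla_\beta f$ in the block coordinate is a nonzero multiple of
the gradient of $f$ in the original variables of $\beta$.

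The polynomial $f$ divides neither $\phi$ nor any of its own nonzero partial derivatives. By Lemma
\ref{lem:symbol}, it does not divide the numerator of $c_\beta$ either. So there is a complex zero of
$f$ at which $\phi$, $c_\beta$ and $\nabla_\beta f$ are all nonzero. Near this point \eqref{eq:z} are
holomorphic coordinates, and the description of $\sigma$ remains valid by analytic continuation. For
$\zeta$ supported in the block $\beta$, the other $\sigma_{\beta'}$ vanish together with their
gradients in $\zeta$, so that
$$
  \la\nabla f,\nabla_\zeta\,\sigma^s\ra
  =\tfrac{rs}2\,c_\beta^s\,\sigma_\beta^{rs/2-1}\,\la\nabla_\beta f,\nabla_\zeta\sigma_\beta\ra.
$$
Since $\sigma_\beta$ is nondegenerate, this is not identically zero, contrary to \eqref{eq:tangent}.
\end{proof}

\begin{lem}\label{lem:adm}
The polynomial $q$ is a positive multiple of an admissible form.
\end{lem}

\begin{proof}
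Each $f_P$ is irreducible of degree two. By Lemma \ref{lem:factor}, $q$ is therefore a multiple of
some $f_P$, in which case we are done, or of a monomial of degree at most two in the $y_i$. In the
second case $q$ is also a monomial in the coordinates $y_R$ and $z_i$. So $qW'$ is an iterated wrapped
product by Proposition \ref{prop:product}. It has the spectral operator $T_1$, and by induction it is an
affine image of a forest weight.

For a forest weight, the logarithmic gradient has poles only along hypersurfaces $f_\nu=0$, and each of
these meets the closure of the domain in a set of codimension one. Suppose that $y_i$ divides $q$ for
some $i$ in a pair $P$. Then $\nabla\log(qW')$ has a pole along $y_i=0$. But this hyperplane meets
$\overline\Omega$ only where $u_P=0$, in codimension at least two. Hence only unpaired vertices occur
in $q$.

For one root, multiplying by a power of $y_0=1$ makes $q$ admissible. For several roots, let
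$\epsilon=\deg q$. Then $qW'$ is a forest weight with the same diagram as $W'$ and with
$\gamma+\epsilon$ in place of $\gamma$. Proposition \ref{prop:eigen}, applied to $T_1$ and then to
$T_0$, gives
$$
  \lambda(n+1)=\lambda(1-n-\gamma-\epsilon)=\lambda(n+\epsilon-1).
$$
As $\lambda$ is not constant, $\epsilon=2$.
\end{proof}

After rescaling $t$, we may assume that $q$ is admissible. Write $\omega_\nu=\omega_\nu(q)$.

\subsection{Wrapping with a Jacobi weight}
Call a site $\nu$ \emph{bare} if it has no children and occurs in no $q_g$. Then $\sE_\nu=0$ and
$\alpha_\nu=a_\nu-1$. At every other site, $\sE_\nu$ has positive order.

\begin{lem}\label{lem:match}
Let $w$ be an affine image of the Jacobi weight in Lemma \ref{lem:Jacobi}. Then every site $\nu$ with
$\omega_\nu>0$ is bare and satisfies $a_\nu=1+\omega_\nu\tau$.
\end{lem}

\begin{proof}
Let $\sE_\nu(m)$, $\sC_\nu(m)$ and $\fD(m)$ be the operators produced by \eqref{eq:rec} and \eqref{eq:D}
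when the term $\omega_\nu m$ is added in the definition of each $\sE_\nu$. The weight
$\e^{-z^2}\rtimes_\rho W'$ is the forest weight with one more Hermite node, of form $q$. On multiples
of the Hermite polynomial of degree $m$ in $z$ by functions of $v$, its operator \eqref{eq:D} acts as
$\fD(m)$. Since $T_m=\lambda(N_m+m)$ does not depend on $w$, formula \eqref{eq:sep} for this weight
gives $S_m=F(\fD(m))$. This holds for $m\in\NN_0$, hence for all real $m$.

Fix $m$ such that $m':=-m-\tau$ differs from $m$. By Lemmas \ref{lem:Jacobi} and \ref{lem:T},
$S_m=S_{m'}$. We use the following cancellation rule. If $A$ and $B$ have positive order and the same
principal symbol, and $Q(A)=Q(B)$ for a polynomial $Q$ of degree $l\ge1$, then $A=B$. Otherwise, the
identity $A^j-B^j=\sum_iA^i(A-B)B^{j-1-i}$ would show that the principal symbol of $Q(A)-Q(B)$ is a
nonzero multiple of that of $A^{l-1}(A-B)$, which is nonzero because the coefficients are analytic.

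The principal symbol of $\fD(m)$ does not depend on $m$, nor does that of $\sE_\nu(m)$ when $\nu$ is
not bare. Write $\delta A=A(m)-A(m')$. The rule gives $\delta\fD=0$. For one root this implies
$\delta\sC_0=0$. For several roots it reads $\sum_{i\in R}y_i^{-1}\delta\sC_i=0$. The $\sC_i$ do not
involve $y_R$ and the functions $1/y_i$ are linearly independent, so $\delta\sC_i=0$ for every root.

We now descend the forest. If $i\in P$ and $\delta\sC_i=0$, then $\delta\sC_P=0$. If $\nu$ is a site
that is not bare and $\delta\sC_\nu=0$, the rule gives
$$
   0=\delta\sE_\nu=\sum_{\pi(j)=\nu}z_j^{-1}\delta\sC_j+\omega_\nu(m-m').
$$
None of these $\sC_j$ involves the coordinate $z$ of any child of $\nu$. Hence $\omega_\nu=0$, and
$\delta\sC_j=0$ for each child $j$. It follows that $\delta\sC_\nu=0$ at every site, and that
$\omega_\nu>0$ only at bare sites. At a bare site,
$$
  0=\delta\sC_\nu=\chi(\omega_\nu m,a_\nu)-\chi(\omega_\nu m',a_\nu)
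   =\omega_\nu(m-m')(a_\nu-1-\omega_\nu\tau),
$$
which gives the stated value of $a_\nu$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Recall that $w$ is classical and $q$ is admissible. There are two cases.

\emph{Case 1: $q=y_i^2$.} Here $\rho=y_i$, and an affine change of the variable of $w$ amounts to an
affine change of $(v,t)$. So we may take $w$ in its standard form. If $w$ is the Hermite weight, $W$ is
obtained by adding a Hermite node with form $q$. If $w$ is a Laguerre weight, $W$ is obtained by giving
$i$ a new child. If $w=z^{a'-1}(1-z)^{a''-1}$, then Lemma \ref{lem:match} shows that $i$ is bare and
$\alpha_i=a'+a''-1$. Therefore
$$
   y_i^{\alpha_i}\,\rho^{-1}w(t/\rho)=t^{a'-1}(y_i-t)^{a''-1}.
$$
Apart from this factor, $y_i$ occurs only in the term $y_i/y_{\pi(i)}$ or, if $i$ is a root, in the sum
of the roots. Hence $W$ is the forest weight in which $i$ is replaced by two siblings, or by two roots,
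with variables $t$ and $y_i-t$.

\emph{Case 2: $q=y_iy_j$ with $i\ne j$, or $q=f_P$.} Now $q$ is not the square of a polynomial, so $w$
is even. After rescaling $t$, it is $\e^{-z^2}$ or $(1-z^2)^{a-1}$. The first choice adds a Hermite
node. For the second, $\tau=2a-1$, and by Lemma \ref{lem:match} the sites in $q$ are bare with
$\alpha_\nu=a-\frac12$. They contribute the factor $q^{a-1/2}$ to $W'$, and
$$
   q^{a-1/2}\,\rho^{-1}w(t/\rho)=(q-t^2)^{a-1}.
$$
If $q=y_iy_j$, this creates the pair $P=\{i,j\}$ with $u_P=t$. If $q=f_P$, it appends the coordinate
$t$ to $u_P$.

In every case $W$ is a forest weight, which completes the induction. \qed

\begin{rem}\label{rem:scope}
Neither the wrapped structure nor the existence of a density can simply be dropped from Theorem
\ref{thm:main}(a). The Wishart weight on positive definite $3\times3$ matrices has a second-order
spectral operator, the generator of a stationary Wishart process \cite{Bru}. It is not a forest weight,
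since its boundary is an irreducible cubic. Next, let $z$ have Krall's measure
$\e^{-z}\,dz+M\delta_0$, whose fourth-order operator $\mathsf K$ has eigenvalues $m(m+1+2/M)$
\cite{Kr}, and let $y$ have the Laguerre weight with $a=2+2/M$. By Lemma \ref{lem:shift},
$\sL_a^{(y)}+y^{-1}\mathsf K^{(z)}$ is a spectral operator for the image of the product measure in the
variables $(y,yz)$, and this image has a singular part. We do not know whether every weight of two
variables that has a spectral operator is a forest weight.
\end{rem}

\appendix
\section{Spectral operators for $d=2$ and $d=3$}

For $d=2$ a diagram has three variables, and there are eleven diagrams: four forests on three vertices,
five diagrams with two vertices and a Hermite node, one with two Hermite nodes, and one with a pair.
Five of them have order two and give the families of \cite{KrSh}. The other six have order four. Their
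weights are
\begin{gather*}
 y^\alpha\e^{-y}\times\big\{\e^{-x^2/y},\ \ x^\mu\e^{-x/y},\ \ \e^{-x^2/y^2}\big\},\qquad y>0,\\
 y^\alpha(1-y)^\beta\times\big\{\e^{-x^2/(y(1-y))},\ \ x^\mu\e^{-x/y},\ \ \e^{-x^2/y^2}\big\},
 \qquad 0<y<1,
\end{gather*}
where $x>0$ when $x^\mu$ occurs and $x\in\RR$ otherwise. Operators for the last four are given in
\cite[Section 6]{X26}. The first weight is the gamma-Gaussian law of \cite{Ca}, and the second is the
Laguerre--Laguerre Koornwinder weight; see \cite{MMPP}. For these two, \eqref{eq:D} takes the following
form, with eigenvalue $n$ in degree $n$.
\begin{itemize}
\item For $y^{a-3/2}\e^{-y-x^2/y}$, with $\mathsf G=x\partial_x+y\partial_y-\frac14y\partial_x^2$,
$$ \fD=\mathsf G-\big(\partial_y+\tfrac14\partial_x^2\big)(\mathsf G+a-1). $$
\item For $x^{b-1}y^{a-b-1}\e^{-y-x/y}$, with $\mathsf A=x\partial_x^2+b\,\partial_x$,
$$ \fD=x\partial_x+y\partial_y-(\partial_y+\mathsf A)(2x\partial_x+y\partial_y-y\mathsf A+a-1). $$
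\end{itemize}

For $d=3$ there are 43 diagrams. Without a pair, there are $9$, $18$, $10$ and $1$ with zero, one, two
and three Hermite nodes, respectively, and five more diagrams contain a pair. Eight of the 43 have order
two and give the list in \cite[Appendix A]{X26}. The following eight have order eight, where each path
starts at a root:
\begin{itemize}
\item the path on four vertices;
\item the path on three vertices together with an isolated root;
\item the path on three vertices, or the path on two vertices together with an isolated root, with one
Hermite node of form $y_iy_j$, where $i$ is the last vertex of the path and $j$ is any of the three
vertices.
\end{itemize}
The remaining 27 have order four.

\end{document}
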